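\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{{\bf Remark}}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Vacuum formation for the compressible Oldroyd-B model]
{Finite time vacuum formation and blow-up for the compressible Oldroyd-B model
without stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
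We study the compressible Oldroyd-B model of Barrett, Lu and S\"uli with constant
viscosities, no stress diffusion and no external force. Small regular perturbations
of a constant state are known to give global solutions. We prove that strong solutions
can break down in finite time, and that they can do so by creating vacuum. The result
holds on $\R^2$, $\T^2$ and $\T^3$, for every admissible choice of the coefficients.
Initially the fluid is at rest, its density is constant, and the polymers have a
constant positive definite conformation tensor. In two dimensions the initial polymer
density and stress are smooth away from one point, belong to $W^{1,q}\cap B^1_{2,1}$
for some $q>2$, and are arbitrarily small in $L^\infty\cap B^1_{2,k}$ for any given
$k>1$. At the singular time $T$ the density vanishes to any prescribed polynomial
order and the stress grows like $(T-t)^{-1}$, while the velocity and both densities
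remain bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

\subsection{The model and earlier results}
Barrett, Lu and S\"uli \cite{BLS} derived a compressible Oldroyd-B model for a dilute
solution of Hookean dumbbells in a barotropic viscous solvent. Without stress
diffusion it reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho v)=0,\qquad \partial_t\eta+\dv(\eta v)=0,\\
&\partial_t\sigma+v\cdot\nabla\sigma+\sigma\dv v-(\nabla v\,\sigma+\sigma\nabla v^{\top})
 =\omega\,(K\eta\,\I-\sigma),\\
&\rho(\partial_tv+v\cdot\nabla v)-\mu\Delta v-(\lambda+\mu)\nabla\dv v+\nabla P(\rho)
 =\dv\big(\sigma-(KL\eta+\zeta\eta^2)\I\big).
\end{aligned}\right.
\end{equation}
The unknowns are the fluid density $\rho$, the velocity $v$, the polymer number density
$\eta\ge0$ and the symmetric extra stress $\sigma\ge0$. We write
$(\nabla v)_{ij}=\partial_jv_i$, and $P(\rho)=R\rho^\gamma$. The relaxation rate $\omega$
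is denoted by $A_0/(2\lambda_1)$ in \cite{ZLLZ}. In dimension $d$ the coefficients are
constants satisfying
\begin{equation}\label{coef}
\mu>0,\quad d\lambda+2\mu\ge0,\quad \gamma>1,\quad R,K,\omega>0,\quad L,\zeta\ge0.
\end{equation}

Much of the theory concerns the version of \eqref{sys} in which diffusion is added to
the equations for $\eta$ and $\sigma$. For that system, global weak solutions in two
dimensions were constructed in \cite{BLS}. Lu and Zhang \cite{LZ} proved weak-strong
uniqueness, and showed that a two-dimensional strong solution continues as long as
$\rho$ is bounded from above. Wang and Wen \cite{WW} obtained global small solutions
in $\R^3$.

The diffusion coefficient is physically very small and is usually set to zero. In this
case Lu and Pokorn\'y \cite{LP} asked when large data give global solutions, and
constructed weak solutions of a simplified model in which the stress is a scalar and is
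not stretched. For the full system \eqref{sys}, Liu, Lu and Wen \cite{LLW} proved global
existence and decay for small data in Sobolev spaces on $\R^3$. Zhao, Li, Liang and Zhai
\cite{ZLLZ} did so in Besov spaces on $\R^2$ and $\R^3$, near the state
$(\rho,v,\eta,\sigma)=(\bar\rho,0,0,0)$, and also treated the scalar model on the torus.
These works leave open whether the elastic stress can produce a singularity.

A second question, older than the model, is whether a viscous compressible fluid can
create vacuum. For the Navier--Stokes equations, Hoff and Smoller \cite{HS} excluded this
in one dimension; see the introduction of \cite{HMZ} for the problem in several
dimensions. The classical blow-up results for those equations are of a different kind.
They either start from vacuum \cite{Xin}, or are three-dimensional implosions in which
$\rho\to\infty$, for a restricted range of $\gamma$ \cite{MRRS,CGSS}. Among viscoelastic
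fluids, blow-up is known for the compressible Maxwell model, which has no solvent
viscosity \cite{WBH}. For the viscous incompressible Oldroyd-B model there are
ill-posedness results in $L^\infty$ and in critical Besov spaces \cite{EM,LYZ}.

We show that for \eqref{sys} the answer to both questions is yes, already in two
dimensions.

\subsection{The first main result}
Let $\Omega=\R^2$ or $\T^2$, where $\T=\R/2\pi\mathbb Z$. Fix $\bar\rho>0$ and put
$V=(\rho-\bar\rho,\eta,\sigma)$ and $\dot v=\partial_tv+v\cdot\nabla v$. Let
$q\in(2,4]$. A solution on $[0,T)$ is called \emph{strong} if, for every $T'<T$, the
density has a positive lower bound on $[0,T']\times\Omega$ and
\begin{equation}\label{strong}
\begin{gathered}
(V,v)\in C([0,T'];L^2),\qquad V\in L^\infty(0,T';H^1\cap W^{1,q}),\\
v\in L^\infty(0,T';H^2)\cap L^2(0,T';W^{2,q}),\qquad
\dot v\in L^\infty(0,T';L^2)\cap L^2(0,T';H^1).
\end{gathered}
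\end{equation}
By Lemma \ref{uniq} below, a strong solution is unique in the larger class of solutions
with $\rho>0$ such that, for every $T'<T$,
\begin{equation}\label{class}
\begin{gathered}
(V,v)\in C([0,T'];L^2),\qquad V,\ v,\ 1/\rho\in L^\infty(0,T';L^\infty),\\
\partial_tv,\ \nabla v\in L^2(0,T';L^2),\qquad \nabla v\in L^1(0,T';L^\infty).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm1}
Let $\Omega=\R^2$ or $\T^2$, let $\bar\rho>0$, and assume \eqref{coef} with $d=2$. Let
$\epsilon_0\in(0,1)$, $k\in(1,\infty)$ and $N\ge1$. There exist $b\in(0,1)$, $q\in(2,3)$
and a compactly supported function $\theta\ge0$, with
\[
\theta\in W^{1,q}\cap B^1_{2,1}\cap C^\infty(\Omega\setminus\{0\}),\qquad
\|\theta\|_{L^\infty}+\|\theta\|_{H^1}+\|\theta\|_{B^1_{2,k}}\le\epsilon_0,
\]
such that \eqref{sys} with the initial data
\begin{equation}\label{data}
\rho_0=\bar\rho,\qquad v_0=0,\qquad \eta_0=\frac bK\,\theta,\qquad
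\sigma_0=\theta\diag(1,b)
\end{equation}
has a unique strong solution, whose maximal existence time satisfies
$0<T\le\epsilon_0$. Moreover, there is a constant $C_*$ such that the following hold for
all $t<T$ and $x\in\Omega$.
\begin{itemize}
\item[(i)] Vacuum forms at the origin, and only there:
\[
\rho(t,0)\le C_*(T-t)^N,\qquad C_*^{-1}\min\{|x|,1\}^{1/4}\le\rho(t,x)\le2\bar\rho .
\]
\item[(ii)] The stress becomes unbounded near the origin:
\[
\frac{C_*^{-1}}{T-t}\le\|\sigma(t)\|_{L^\infty}\le\frac{C_*}{T-t},\qquad
|\sigma(t,x)|\le|x|^{-1/4}.
\]
\item[(iii)] $\sigma\ge0$, $0\le\eta\le\epsilon_0$ and $\|v(t)\|_{W^{1,4}}\le C_*$.
\end{itemize}
\end{theorem}

\begin{remark}
We know of no earlier example of a singularity for \eqref{sys} in two dimensions from
data without vacuum, and of no earlier example of vacuum formation for this model. The
sign conditions on the data are the physical ones: $\sigma_0=K\eta_0\diag(1/b,1)$, so the
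conformation tensor is constant and positive definite.
\end{remark}

\begin{remark}
The breakdown occurs with $\rho$, $\eta$ and $v$ bounded. Thus the continuation criterion
of \cite{LZ} has no counterpart for the strong solutions \eqref{strong} once the
diffusion is removed. The theorem also shows that the rest state considered in
\cite{ZLLZ} admits no small data global theory in which the smallness is measured in
$L^\infty\cap B^1_{2,k}$ with $k>1$, even for data that belong to the critical space
$B^1_{2,1}$.
\end{remark}

\begin{remark}
The data are only H\"older continuous at the origin, $q-2$ is small, and $\eta_0$
vanishes on an open set. We do not prove blow-up from $H^3$ or $C^\infty$ data. For such
data the proof gives the following: there are $\theta_n\in C_c^\infty$, converging in
$W^{1,q}$, whose smooth solutions satisfy $\rho_n(T_n,0)\to0$ at times
$T_n\le\epsilon_0$.
\end{remark}

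\subsubsection*{\bf Scheme of the proof of Theorem \ref{thm1}}
At small scales inertia is negligible, and $\nabla v$ is a singular integral of the
stress. Polymers that lie near the $x_1$-axis and are under tension in the direction
$e_1$ pull the fluid at the origin apart. They stretch it along $e_1$ and, since the fluid
is compressible, they also dilate it. The stretching raises the tension of the polymers at
smaller scales and turns them towards the $x_1$-axis, where they begin to pull as well.
The dilation lowers the density, so the pressure stays bounded and cannot stop the
process.

To make this precise we label a particle $a$ by $\xi=\alpha\log(1/|a_2|)$, where $\alpha$
is very small, and describe its direction by $z=\log|X_1/X_2|$, where $X$ is the flow. For
our data the dynamics is close to
\[
\partial_tz(t,\xi)=\int_{1}^{\xi}\beta e^{b\xi'}H\big(z(t,\xi')\big)\,d\xi',\qquad
z(0,\xi)=\frac1b-\xi .
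\]
Here $H(z)=O(e^{2z})$ as $z\to-\infty$, and $H$ has a positive limit as $z\to+\infty$. The
second property is the central observation. A polymer that has reached the axis is carried
away from the origin, but its tension grows at exactly the rate needed to keep its
contribution to the strain constant. The kernel $H$ may change sign. For small $b$,
however, the polymers that have reached the axis outweigh all the others. The label $s(t)$
of those that are turning at time $t$ then satisfies $s'\approx\beta e^{bs}/b$, and it
reaches infinity in finite time.

We justify this picture by a bootstrap argument for smooth truncations of the data. Each
dyadic scale carries only a fraction $O(\alpha)$ of the strain, so its action on itself is
small. The pressure and the inertia are controlled by the shortness of the time interval.

Several ideas come from the study of the Euler equations. The extraction of a hyperbolic
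main term from a singular integral goes back to Kiselev and \v Sver\'ak \cite{KS}. The use
of a small H\"older exponent to make this term dominant is due to Elgindi \cite{E}. Blow-up
through infinitely many scales, each amplified by the larger ones, appears in C\'ordoba,
Mart\'inez-Zoroa and Zheng \cite{CMZ}. We control the inertia by Hoff's estimate for the
material derivative \cite{Hoff}, which needs no lower bound for the density.

\subsection{The second main result}
In three dimensions we obtain vacuum along a closed curve.

\begin{theorem}\label{thm2}
Assume \eqref{coef} with $d=3$. Let $b$, $\theta$ and $T$ be given by Theorem \ref{thm1}
on $\T^2$. Then \eqref{sys} on $\T^3$ with the data
\[
\rho_0=\bar\rho,\qquad v_0=0,\qquad \eta_0=\frac bK\,\theta(x_1,x_2),\qquad
\sigma_0=\theta(x_1,x_2)\diag(1,b,b)
\]
has exactly one solution in the class \eqref{class} on $[0,T)$, and it cannot be continued
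in this class. The functions $\rho$, $\eta$ and $v$ are bounded on $[0,T)\times\T^3$, the
norm $\|\sigma(t)\|_{L^\infty}$ is comparable to $(T-t)^{-1}$, and
$\rho(t,0,0,x_3)\le C_*(T-t)^N$ for all $x_3$.
\end{theorem}

\begin{remark}
The solution does not depend on $x_3$, but no symmetry is assumed in the uniqueness
statement. The case $\Omega=\R^3$ is not treated here.
\end{remark}

\section{Preliminaries}
In Sections 2 and 3, $\Omega=\R^2$ or $\T^2$. The letters $C$ and $c$ denote positive
constants that depend only on the coefficients, on $\bar\rho$ and on fixed cut-off
functions. Further dependence is shown by subscripts. Matrices carry the operator norm. We
write $y^\pm=\max\{\pm y,0\}$, and $|x-y|$ is the distance in $\Omega$. Put
\begin{gather*}
\nu=\lambda+2\mu\ge\mu,\qquad \cL=\mu\Delta+(\lambda+\mu)\nabla\dv,\\
\Sigma=\sigma-(KL\eta+\zeta\eta^2)\I,\qquad p=P(\rho)-P(\bar\rho).
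\end{gather*}
With $\cR=-\nabla\cL^{-1}\dv$, the momentum equation gives
\begin{equation}\label{split}
\nabla v=\cR\Sigma-\cR(p\I)+W,\qquad W=\nabla\cL^{-1}(\rho\dot v).
\end{equation}

\subsection{Smooth solutions and their Lagrangian form}
A solution is called \emph{smooth} if $(V,v)$ is continuous in time with values in every
$H^j$ and $\rho$ has a positive lower bound. The system \eqref{sys} is of symmetric
hyperbolic--parabolic composite type. We use the standard local theory for such systems
\cite{Ka}: smooth data have a unique smooth solution, which continues as long as
$\|(V,v)\|_{H^3}$ and $\|1/\rho\|_{L^\infty}$ stay bounded.

We call a solution \emph{reflection invariant} if, for all $Q=\diag(\pm1,\pm1)$,
\[
(\rho,\eta)(t,Qx)=(\rho,\eta)(t,x),\qquad v(t,Qx)=Qv(t,x),\qquad
\sigma(t,Qx)=Q\sigma(t,x)Q.
\]
By uniqueness this property is inherited from the data. The flow then preserves the origin
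and both coordinate axes.

Let $X(t,a)$ be the flow of $v$. For a fixed label $a$, let $F(t,\tau)$ solve
$\partial_tF=\nabla v(t,X)F$ with $F(\tau,\tau)=\I$, and let
$J=\det F(t,0)=\exp\int_0^t\dv v(\tau,X)\,d\tau$. Integrating \eqref{sys} along the flow
gives $J\rho(t,X)=\rho_0$, $J\eta(t,X)=\eta_0$ and
\begin{equation}\label{lag}
J\sigma(t,X)=e^{-\omega t}F(t,0)\sigma_0F(t,0)^\top
+\omega K\eta_0\int_0^te^{-\omega(t-\tau)}F(t,\tau)F(t,\tau)^\top d\tau .
\end{equation}

\subsection{Analysis tools in weighted H\"older spaces}
Let $0<\delta\le\frac14$. The operator $\cR$ is a Fourier multiplier of order zero. At a
frequency with direction $e=(\cos\vartheta,\sin\vartheta)$ it acts by
\[
\hat f\longmapsto-\frac1\mu\Big[\Big(\I-\frac{\nu-\mu}{\nu}\,e\otimes e\Big)\hat fe\Big]\otimes e .
\]
We use the following classical facts \cite{BCD,SW}. The operator $\cR$ is bounded on $L^2$,
on $L^4$ and for the $C^\delta$ seminorm. Away from the support of $f$, the function
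$\cR f$ is given by convolution with a kernel of size $O(|y|^{-2})$ whose gradient is
$O(|y|^{-3})$. Finally,
\begin{equation}\label{pv}
\cR f(0)=\mathrm{p.v.}\!\int_{|y|<1}\cK(y)f(y)\,dy+O\big(|f(0)|+\|f\|_{L^2}\big).
\end{equation}
Here $\cK(y)$ is the kernel on $\R^2$. It is a linear map on matrices, it is even and
homogeneous of degree $-2$, and it has mean zero on circles.

For a matrix $A$ write $A_\pm=A_{11}\pm A_{22}$. If $f=f_{11}\,e_1\otimes e_1$, the
multipliers that give $(\cR f)_+$ and $(\cR f)_-$ are, up to additive constants,
\[
-\frac{\cos2\vartheta}{2\nu}\qquad\text{and}\qquad
-\frac{\cos2\vartheta}{2\nu}+\frac{\nu-\mu}{4\mu\nu}\cos4\vartheta .
\]
Let $\phi$ be the polar angle of $y$. The kernels of $\cos2\vartheta$ and $\cos4\vartheta$
are $-\cos2\phi/(\pi|y|^2)$ and $2\cos4\phi/(\pi|y|^2)$. Hence
\begin{equation}\label{kernel}
\begin{aligned}
|y|^2\big(\cK(y)(e_1\otimes e_1)\big)_+&=\frac{\cos2\phi}{2\pi\nu},\\
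|y|^2\big(\cK(y)(e_1\otimes e_1)\big)_-&=\frac{\cos2\phi}{2\pi\nu}
+\frac{\nu-\mu}{2\pi\mu\nu}\cos4\phi .
\end{aligned}
\end{equation}
Both expressions are positive near the $y_1$-axis.

For $0<r\le1$ we set
\[
r_x=\min\{|x|,1\},\qquad \Omega_r=\{x\in\Omega:|x|\ge r\},\qquad
[f]_r=r^\delta\sup_{x\ne y\in\Omega_r}\frac{|f(x)-f(y)|}{|x-y|^\delta}.
\]
A \emph{weight} is a positive function $m$ on $(0,1]$ such that $r^{1/4}m(r)$ is
nondecreasing.

\begin{lemma}\label{key}
Let $f\in L^2\cap C^\delta$ be a matrix field, and let $m$ be a weight with
$[f]_r\le m(r)$ for all $r$. Then, for $0<r\le1$ and $x\neq0$,
\begin{gather}
[\cR f]_r\le C_\delta\,m(r),\qquad
\Big|\int_{r<|y|<1}\cK f\,dy\Big|\le C\int_r^1m(r')\frac{dr'}{r'},\label{key1}\\
\Big|\cR f(x)-\int_{r_x<|y|<1}\cK f\,dy\Big|
\le C_\delta\big(m(r_x)+|f(x)|+\|f\|_{L^2}\big).\label{key2}
\end{gather}
\end{lemma}

\begin{proof}
The oscillation of $f$ on the circle of radius $r'$ is at most $2m(r')$. Since $\cK$ has
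mean zero on circles, the second inequality in \eqref{key1} follows.

Fix $x$ with $|x|=r\le1$. For $|y|\le r$ we have
\[
|f(y)-f(x)|\le m(|y|)(2r/|y|)^\delta\le2m(r)(r/|y|)^{1/2}.
\]
Take a cut-off $\chi_r$ at scale $r$ which equals $1$ for $|y|\le r/4$ and vanishes for
$|y|\ge r/2$. Put $f_2=\chi_r(f-f(x))$ and $f_1=f-f_2$. Then
$\|f_2\|_{L^1}\le Cr^2m(r)$ and $\|f_2\|_{L^2}\le Cm(r)$, so that
\[
|\cR f_2|+r|\nabla\cR f_2|\le Cm(r)\quad\text{on }\Omega_r .
\]
The $C^\delta(\Omega)$ seminorm of $f_1$ is at most $Cr^{-\delta}m(r)$. Hence that of
$\cR f_1$ is at most $C_\delta r^{-\delta}m(r)$. This proves the first inequality in
\eqref{key1}, and shows that $|\cR f(x)-\cR f_1(0)|\le C_\delta m(r)$.

Now apply \eqref{pv} to $f_1$. This function equals $f(x)$ for $|y|\le r/4$, differs from
$f(x)$ by $O(m(r))$ for $|y|\le r$, and equals $f$ for $|y|\ge r$. We obtain \eqref{key2}
for $|x|\le1$. If $|x|>1$, averaging over $\{y\in\Omega_1:|x-y|\le1\}$ gives
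$|\cR f(x)|\le[\cR f]_1+C\|\cR f\|_{L^2}$, which is again \eqref{key2}.
\end{proof}

\begin{lemma}\label{quot}
Let $v$ be smooth and reflection invariant, and let $m$ be a weight with
$[\nabla v]_r\le m(r)$ for all $r$. Put $w_i=v_i/x_i$. If $r\le|x|,|y|\le1$, then
\[
|w_i(x)-\partial_iv_i(x)|\le2m(|x|),\qquad |w_i(x)-w_i(y)|\le2m(r)(|x-y|/r)^\delta .
\]
\end{lemma}

\begin{proof}
We have $w_1(x)=\int_0^1\partial_1v_1(\kappa x_1,x_2)\,d\kappa$. If $|x|\ge r$, the point
$(\kappa x_1,x_2)$ lies in $\Omega_{\kappa r}$. On this set the $C^\delta$ seminorm of
$\nabla v$ is at most $\kappa^{-1/2}r^{-\delta}m(r)$. Integration in $\kappa$ gives both
bounds. The case $i=2$ is the same.
\end{proof}

\subsection{Analysis tools in Sobolev spaces}
The first lemma is a short time version of Hoff's estimate \cite{Hoff}.

\begin{lemma}\label{hoff}
There is $T_0\in(0,1]$, depending only on the coefficients and on $\bar\rho$, with the
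following property. Consider a smooth solution on $[0,t_1]$, where $t_1\le T_0$, with
$\rho_0=\bar\rho$, $v_0=0$ and $\|\nabla\Sigma(0)\|_{L^2}\le1$. Suppose that on $[0,t_1]$
\[
\rho\le2\bar\rho,\qquad0\le\eta\le1,\qquad
\|(\eta,\sigma)\|_{L^2}+\|(\eta,\sigma)\|_{L^4}\le1 .
\]
Then
\[
\sup_{[0,t_1]}\big(\|v\|_{H^1\cap W^{1,4}}+\|\rho-\bar\rho\|_{L^2}
+\|\sqrt\rho\,\dot v\|_{L^2}\big)
+\int_0^{t_1}\big(\|\dot v\|_{H^1}^2+\|W\|_{W^{1,4}}^2\big)dt\le C .
\]
\end{lemma}

\begin{proof}
Let
\[
Y=1+\|\sqrt\rho\,\dot v\|_{L^2}^2+\|\sqrt\rho\,v\|_{L^2}^2+\|\nabla v\|_{L^2}^2
+\|\rho-\bar\rho\|_{L^2}^2 ,
\]
so that $Y(0)\le C$. We have $\|(\Sigma,p)\|_{L^2\cap L^4}\le CY^{1/2}$. By \eqref{split}
and the bound $\|\nabla W\|_{L^2}\le C\|\rho\dot v\|_{L^2}$, it follows that
$\|W\|_{H^1}+\|\nabla v\|_{L^4}\le CY^{1/2}$.

Write the momentum equation as $\rho\dot v=\dv S$, where
$S=\mu\nabla v+(\lambda+\mu)\dv v\,\I+\Sigma-p\I$. Apply to it the identity
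\[
\partial_t\partial_jS_{ij}+\partial_l(v_l\,\partial_jS_{ij})
=\partial_j\big(\dot S_{ij}+S_{ij}\dv v-S_{il}\,\partial_lv_j\big).
\]
Using the transport equations in \eqref{sys}, we obtain
\[
\rho\ddot v=\cL\dot v+\dv\mathcal H,\qquad
|\mathcal H|\le C\big(|\nabla v|^2+(1+|\sigma|)|\nabla v|+|\sigma|+\eta\big).
\]
Testing with $\dot v$ gives
$\frac d{dt}\|\sqrt\rho\,\dot v\|_{L^2}^2+\mu\|\nabla\dot v\|_{L^2}^2
\le C\|\mathcal H\|_{L^2}^2\le CY^2$. The other parts of $Y$ satisfy
\begin{gather*}
\frac d{dt}\|\sqrt\rho\,v\|_{L^2}^2\le Y,\qquad
\frac d{dt}\|\nabla v\|_{L^2}^2\le C\|\nabla v\|_{L^2}\|\nabla\dot v\|_{L^2}
+C\|\nabla v\|_{L^3}^3,\\
\frac d{dt}\|\rho-\bar\rho\|_{L^2}^2=-\int(\rho^2-\bar\rho^2)\dv v\,dx
\le C\|\rho-\bar\rho\|_{L^2}\|\nabla v\|_{L^2}.
\end{gather*}
Thus $Y'+\frac\mu2\|\nabla\dot v\|_{L^2}^2\le CY^2$. For small $T_0$ we get $Y\le C$,
$\int_0^{t_1}\|\nabla\dot v\|_{L^2}^2dt\le C$ and $\|\rho-\bar\rho\|_{L^2}\le CT_0$.

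For any $f$ we have
$\bar\rho\|f\|_{L^2}^2\le\|\sqrt\rho f\|_{L^2}^2+\|\rho-\bar\rho\|_{L^2}\|f\|_{L^4}^2$.
After decreasing $T_0$, this gives
$\|f\|_{H^1}\le C(\|\sqrt\rho f\|_{L^2}+\|\nabla f\|_{L^2})$. We apply this inequality to
$v$ and $\dot v$, and finally use
$\|\nabla W\|_{L^4}\le C\|\rho\dot v\|_{L^4}\le C\|\dot v\|_{H^1}$.
\end{proof}

\begin{lemma}\label{prop}
In the setting of Lemma \ref{hoff}, suppose that
$\int_0^{t_1}\|\nabla v\|_{L^\infty}dt\le B$. For $q\in(2,4]$, the norms in
\eqref{strong} on $[0,t_1]$ and $\|1/\rho\|_{L^\infty}$ are bounded in terms of $B$, $q$
and $\|V(0)\|_{H^1\cap W^{1,q}}$. The norm $\|(V,v)\|_{H^3}$ is bounded in terms of $B$
and $\|V(0)\|_{H^3}$.
\end{lemma}

\begin{proof}
In this proof constants may depend on the quantities just listed. The Lagrangian formulas
bound $V$ and $1/\rho$ pointwise. For $2\le l\le q$, the differentiated transport equations
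and the elliptic estimate for $\cL$ give
\begin{gather*}
\frac d{dt}\|\nabla V\|_{L^l}\le C(1+\|\nabla v\|_{L^\infty})\|\nabla V\|_{L^l}
+C\|\nabla^2v\|_{L^l},\\
\|\nabla^2v\|_{L^l}\le C(\|\dot v\|_{L^l}+\|\nabla V\|_{L^l}).
\end{gather*}
Lemma \ref{hoff} and Gronwall's inequality prove the first statement.

For the second statement we use the first with $q=4$. By Moser's inequalities,
\[
\frac d{dt}\|V\|_{H^3}^2\le C(1+\|\nabla v\|_{L^\infty})\|V\|_{H^3}^2
+C\|V\|_{H^3}\|v\|_{H^4}.
\]
Let $\partial^\iota$ be a derivative of order at most two. Apply it to
\[
\partial_tv-\rho^{-1}\cL v=-v\cdot\nabla v+\rho^{-1}\dv(\Sigma-p\I),
\]
and test with $-\cL\partial^\iota v$. The right-hand side has $H^2$ norm at most
$C\|(V,v)\|_{H^3}$, and
\[
\|[\partial^\iota,\rho^{-1}]\cL v\|_{L^2}
\le C\|\nabla\rho\|_{L^4}\|v\|_{W^{3,4}}+C\|V\|_{H^3}\|\nabla^2v\|_{L^4}.
\]
The norm $\|v\|_{W^{3,4}}$ is absorbed by interpolation between $H^3$ and $H^4$. We obtain
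a quantity $Z$, equivalent to $1+\|(V,v)\|_{H^3}^2$, such that
$Z'\le C(1+\|\nabla v\|_{L^\infty}+\|\nabla^2v\|_{L^4}^2)Z$. The coefficient is integrable
in time.
\end{proof}

\begin{lemma}\label{uniq}
A strong solution coincides with every solution in the class \eqref{class} that has the
same initial data.
\end{lemma}

\begin{proof}
Mark the second solution by a tilde, and put $V^*=\tilde V-V$, $v^*=\tilde v-v$, and so
on. On $[0,T']$, with constants depending on the two solutions,
\begin{align*}
(\partial_t+\tilde v\cdot\nabla)V^*&=-v^*\cdot\nabla V
+O\big((1+|\nabla v|)|V^*|+|\nabla v^*|\big),\\
\tilde\rho(\partial_t+\tilde v\cdot\nabla)v^*-\cL v^*
&=\dv(\Sigma^*-p^*\I)-\rho^*\dot v-\tilde\rho\,v^*\cdot\nabla v ,
\end{align*}
and $|\Sigma^*|+|p^*|\le C|V^*|$. The $L^2$ estimate for the first equation is legitimate
because $\nabla\tilde v\in L^1(0,T';L^\infty)$. We also have
\begin{equation}\label{mult}
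\|fv^*\|_{L^2}\le C\|f\|_{L^q(\Omega)}\|v^*\|_{H^1}.
\end{equation}
Hence $Z=\|V^*\|_{L^2}^2+\|\sqrt{\tilde\rho}\,v^*\|_{L^2}^2$ satisfies
\begin{align*}
Z'+2\mu\|\nabla v^*\|_{L^2}^2\le{}&C\big(1+\|\nabla v\|_{L^\infty}
+\|\nabla\tilde v\|_{L^\infty}\big)Z\\
&+C\big(1+\|\nabla V\|_{L^q}+\|\dot v\|_{L^q}\big)Z^{1/2}\|v^*\|_{H^1}.
\end{align*}
The inequalities of Young and Gronwall give $Z=0$.
\end{proof}

\section{The proof of Theorem \ref{thm1}}
The construction uses five parameters, which are chosen in the following order:
\[
b\ \text{small},\qquad \delta=\frac b{8C_1},\qquad M\ \text{large},\qquad
\beta\ \text{large},\qquad \alpha\ \text{small}.
\]
The constant $C_1\ge1$ comes from Lemma \ref{paths} and does not depend on any of them.
Constants $C_b$ and $c_b$ may depend on $b$ and $\delta$, but not on $M$, $\beta$ or
$\alpha$. We write $o(1)$ for a quantity bounded in absolute value by
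\[
C_{b,M}\,\beta^{-1/2}+C_{b,M,\beta}\,\alpha^{1/2}.
\]
Such a quantity can be made as small as we wish after $b$ and $M$ are fixed. No constant
depends on the truncation index $n$ introduced below.

\subsection{The initial data}
Let $\varphi\ge0$ be smooth, even and supported in $\{1\le|y|\le2\}$, with
$\int_\R\varphi(y)y^{-2}dy=\frac12$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$
on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $a_2\ne0$ define
\[
s_0=\frac1b,\qquad \xi(a)=\alpha\log\frac1{|a_2|},\qquad
\Theta(a)=\alpha\beta\,e^{b\xi}e^{s_0-\xi},
\]
and, for integers $n\ge2s_0$,
\begin{equation}\label{theta}
\theta(a)=\Theta(a)\,\chi(\xi)\,\varphi\Big(e^{\xi-s_0}\frac{a_1}{a_2}\Big),\qquad
\theta_n=\big(1-\chi(\xi-n)\big)\theta .
\end{equation}
Both functions are extended by zero to $\{a_2=0\}$. The function $\theta$ is smooth away
from the origin. The function $\theta_n$ is smooth and is supported in the compact set
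\[
\cS_n=\big\{a:\ 1\le\xi\le n+2,\ \ 1\le e^{\xi-s_0}|a_1/a_2|\le2\big\}.
\]
On $\cS_n$ we have $|a_2|\le e^{-1/\alpha}$ and $|a|\le C_b|a_2|$, so \eqref{theta} also
defines functions on $\T^2$.

The measure $d\mathfrak m=\theta_n(a)\,a_1^{-2}\,da$ will play a central role. Integrating
first in $a_1$, we find that its image under $\xi$ is
\begin{equation}\label{push}
\beta e^{b\xi}\chi(\xi)\big(1-\chi(\xi-n)\big)\,d\xi .
\end{equation}

\begin{lemma}\label{norms}
Let $q=2+\alpha/2$. Then $\theta_n\to\theta$ in $W^{1,q}$. For $1\le k<\infty$,
\[
\|\theta\|_{L^\infty}\le C_b\beta\alpha,\qquad
\|\theta\|_{B^1_{2,k}}\le C_b\beta\alpha^{1-1/k},
\]
and the same bounds hold for $\theta_n$. In particular $\|\theta_n\|_{L^\infty\cap H^1}=o(1)$.
\end{lemma}

\begin{proof}
The $L^\infty$ bound is clear. Use a smooth dyadic partition of unity in $|a_2|$ to write
$\theta=\sum_{j\ge1}\theta^{(j)}$, where $|a_2|\approx2^{-j}$ on the support of
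$\theta^{(j)}$. This support has area at most $C_b2^{-(2+\alpha)j}$, and
\[
|\nabla^l\theta^{(j)}|\le C_b\,\alpha\beta\,2^{(b-1)\alpha j}\,2^{l(1+\alpha)j},\qquad l=0,1,2 .
\]
The pieces of $\theta_n$ obey the same bounds. Take $b\le\frac18$. Then
$\|\theta^{(j)}\|_{W^{1,q}}^q\le C_{b,\beta}2^{(qb-1/2)\alpha j}$ decays geometrically,
which proves the convergence. By interpolation,
\[
\|\theta^{(j)}\|_{H^{1\pm1/4}}\le C_b\,\alpha\beta\,2^{-\alpha j/8}\,2^{\pm j/4}.
\]
The Littlewood--Paley blocks therefore satisfy
$2^i\|\Delta_i\theta^{(j)}\|_{L^2}\le C_b\alpha\beta2^{-\alpha j/8}2^{-|i-j|/4}$. We sum in
$j$ and take the $\ell^k$ norm in $i$.
\end{proof}

\subsection{Uniform estimates for the truncated data}
Fix $n$, and consider the smooth solution with the data \eqref{data} in which $\theta$ is
replaced by $\theta_n$. It is reflection invariant. The fields $\eta$, $\sigma$ and
$\Sigma$ are supported in $X(t,\cS_n)$, which does not meet the axes. We define the
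\emph{leading strain} by
\[
D(t,r)=\int_{r<|y|<1}\cK(y)\Sigma(t,y)\,dy,\qquad0\le r\le1 .
\]
Reflection invariance gives $QDQ=D$, so this matrix is diagonal. Set
\begin{gather*}
s(t)=s_0+\int_0^tD_-(\tau,0)\,d\tau,\qquad \Lambda(t)=\beta e^{bs(t)},\\
u(t,r)=\alpha\log\frac1r-s(t)+\alpha\int_0^tD_{22}(\tau,0)\,d\tau .
\end{gather*}
The polymers that are turning at time $t$ lie near the circle $u=0$, and $u<0$ outside this
circle. We use the two weights
\[
m_1(t,r)=\alpha\Lambda\,e^{-b|u|/2},\qquad m_2(t,r)=\alpha\,e^{-bu^+/2}+r^{\delta/2}.
\]
For $a\in\cS_n$ and $X=X(t,a)$, put
\[
h=\xi(a)-s(t),\qquad z=\log|X_1/X_2|,\qquad U=u(t,|X|).
\]
By \eqref{lag} we have $J\Sigma(t,X)=\theta_n(a)\,G$, where
\begin{equation}\label{G}
\begin{aligned}
G={}&e^{-\omega t}F(t,0)\diag(1,b)F(t,0)^\top
+b\omega\int_0^te^{-\omega(t-\tau)}F(t,\tau)F(t,\tau)^\top d\tau\\
&-b\Big(L+\frac\zeta K\,\eta(t,X)\Big)\I .
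\end{aligned}
\end{equation}

We shall propagate the following inequalities, for all $a\in\cS_n$, $x\ne0$ and
$0<r\le1$:
\begin{gather}
|X|\le|a_2|^{1/2},\qquad \big|(a_1/X_1)^2G-e_1\otimes e_1\big|\le\sqrt b,\qquad
|U-h|\le\tfrac14(1+|h|);\tag{H1}\label{H1}\\
z\le2-h\ \text{ if }h\ge-5,\qquad z\ge3\ \text{ if }h\le-5;\tag{H2}\label{H2}\\
\rho\le2\bar\rho,\qquad\|(\eta,\sigma)\|_{L^2}+\|(\eta,\sigma)\|_{L^4}\le1;\tag{H3}\label{H3}\\
|\Sigma(t,x)|\le Mm_1(t,r_x),\qquad[\Sigma]_r\le Mm_1(t,r),\qquad
[p]_r\le M^2m_2(t,r).\tag{H4}\label{H4}
\end{gather}

\begin{proposition}\label{main}
For every $n\ge2s_0$ there is a time $T_n$ such that the solution is smooth on $[0,T_n]$,
satisfies \eqref{H1}--\eqref{H4} and $s\le n$ there, and has $s(T_n)=n$.
\end{proposition}

In Lemmas \ref{strain}--\ref{holder} we assume that the solution is smooth on $[0,t_1]$,
and that \eqref{H1}--\eqref{H4} and $s\le n$ hold on this interval.

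\subsubsection{The estimate of the leading strain}

\begin{lemma}\label{strain}
On $[0,t_1]$, with $u=u(t,r)$,
\begin{gather}
c\Lambda/b\le D_\pm(t,0)\le C\Lambda/b,\label{D0}\\
|D(t,r)-D(t,0)|\le Cb\,s'e^{-|u|}\quad\text{if }u\ge-7,\label{D1}\\
D_\pm(t,r)\ge0,\qquad|D(t,r)|\le Cs'e^{-bu^-/2}\quad\text{for all }r.\label{D2}
\end{gather}
In particular $s$ is increasing, $t_1\le C/\beta$ and $\int_0^{t_1}s\,dt\le C_b/\beta$.
\end{lemma}

\begin{proof}
Let $\phi$ be the polar angle of $X$. Changing variables and using \eqref{H1}, we get
\[
D(t,r)=\int_{|X|>r}A\,d\mathfrak m,\qquad
A=\cos^2\phi\,\Big(|X|^2\cK(X)(e_1\otimes e_1)+O(\sqrt b)\Big).
\]
Since $\cos^2\phi\le\min\{1,e^{2z}\}$, the hypothesis \eqref{H2} gives
$|A|\le C\min\{1,e^{-2h}\}$. If $h\le-5$, then $|\tan\phi|\le e^{-3}$. In this case
\eqref{kernel} gives $A_\pm\ge1/(4\pi\nu)$, provided $b$ is small.

By \eqref{push}, the image of $\mathfrak m$ under $h$ is at most $\Lambda e^{bh}dh$, with
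equality for $2-s\le h\le0$. If $s\ge s_0$, it follows that
\[
\frac\Lambda{2b}\le\frac\Lambda b\big(e^{-5b}-e^{2b-1}\big)\le\mathfrak m\{h\le-5\}
\le\frac\Lambda b,\qquad\int_{h\ge-5}|A|\,d\mathfrak m\le C\Lambda .
\]
For small $b$ this proves \eqref{D0} at every time at which $s\ge s_0$. Since $s(0)=s_0$
and $s'=D_-(t,0)$, this is the case on all of $[0,t_1]$. Thus $s'$ is comparable to
$\beta e^{bs}/b$, which gives the last assertions of the lemma.

Suppose that $u\ge-7$. A particle with $|X|\le r$ has $U\ge u$, and so
$h\ge\frac45u^+-10$ by \eqref{H1}. Therefore
\[
|D(t,r)-D(t,0)|\le C\Lambda\int_{\frac45u^+-10}^\infty e^{(b-2)h}dh\le C\Lambda e^{-|u|}.
\]
This is \eqref{D1}. For small $b$, together with \eqref{D0}, it implies \eqref{D2} in this
range.

Suppose that $u<-7$. A particle with $|X|>r$ has $U<u$, and so
$h<\frac45u+\frac15<-5$. All these particles have $A_\pm>0$, and their total measure is at
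most $C\Lambda b^{-1}e^{4bu/5}$. This gives \eqref{D2} in the remaining range.
\end{proof}

Since $|D_{22}(t,0)|\le Cs'$ and $\alpha$ is small, we also obtain
\begin{equation}\label{ubounds}
-2s\le u(t,r)\le\alpha\log\frac1r,\qquad m_1\le C\alpha\,s'e^{-b|u|/2}.
\end{equation}

\subsubsection{The estimate of the velocity}

\begin{lemma}\label{velocity}
There is a continuous function $g\ge0$ with $\int_0^{t_1}g\,dt=o(1)$ such that
\begin{align}
[\nabla v]_r&\le C_bMm_1(t,r)+g(t)\,r^{\delta/2},\label{v1}\\
|\nabla v(t,x)-D(t,r_x)|&\le C_bMm_1(t,r_x)+g(t).\label{v2}
\end{align}
For $0<|x|\le1$, the right-hand side of \eqref{v2} also bounds
$|v_i/x_i-D_{ii}(t,|x|)|$.
\end{lemma}

\begin{proof}
By \eqref{H3} we have $0\le\eta\le2\|\eta_0\|_{L^\infty}=o(1)$. By Lemmas \ref{norms} and
\ref{strain}, the hypotheses of Lemma \ref{hoff} hold. Hence $\|(\Sigma,p)\|_{L^2}\le C$
and $|p|\le C$. By Sobolev embedding, $|W|+r^{-\delta}[W]_r\le C\|W\|_{W^{1,4}}$. If
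$\beta\ge M$, then \eqref{ubounds} gives
\[
M\alpha e^{-bu^+/2}\le m_1,\qquad
\int_0^1m_2\,\frac{dr}r\le\int_{-2s}^\infty e^{-bu^+/2}du+\frac2\delta\le C_bs .
\]
We apply Lemma \ref{key} to $\Sigma$ and to $p\I$ in \eqref{split}, using \eqref{H4}. For
the pressure, the integral in \eqref{key2} is estimated by \eqref{key1}. This gives
\eqref{v1} and \eqref{v2} with
\[
g=C_b\big(M^2s+\|W\|_{W^{1,4}}\big),\qquad
\int_0^{t_1}g\,dt\le C_b\big(M^2\beta^{-1}+\beta^{-1/2}\big).
\]
The last assertion follows from Lemma \ref{quot}, after enlarging $C_b$.
\end{proof}

We take $\alpha$ so small that $C_bM\alpha\le1$. By \eqref{D2}, \eqref{ubounds} and Lemma
\ref{velocity}, there is a constant $C_0\ge1$, independent of all five parameters, such that
\[
\Gamma(t,r)=C_0\big(s'(t)\,e^{-bu(t,r)^-/2}+g(t)\big)
\]
satisfies $|D(t,r)|\le\Gamma(t,r)$ and
\begin{equation}\label{lip}
|v(x)|\le\Gamma(t,r)\,r\ \ (|x|=r),\qquad
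|v(x)-v(y)|\le\Gamma(t,r)|x-y|\ \ (x,y\in\Omega_r).
\end{equation}
For the last inequality we used that $\Gamma$ is nonincreasing in $r$, and that $x$ and $y$
can be joined in $\Omega_r$ by a curve of length at most $C|x-y|$.

A \emph{radial path} is a Lipschitz function $r:[0,t]\to(0,1]$ with
$|r'(\tau)|\le\Gamma(\tau,r(\tau))\,r(\tau)$ almost everywhere. By \eqref{lip}, the
function $\tau\mapsto r_{X(\tau,a)}$ is a radial path for each $a\ne0$. Along a radial path
we write $U(\tau)=u(\tau,r(\tau))$, in agreement with the earlier notation.

\begin{lemma}\label{paths}
Let $C_1=2eC_0$. Along every radial path, for $0\le\tau\le t$ and $0<\kappa\le1$,
\begin{gather}
U(t)\le U(\tau)+1,\qquad
\int_0^ts'e^{-\kappa|U|}\le C\kappa^{-1}e^{-\kappa U(t)^+},\label{p1}\\
\int_\tau^t\Gamma\le C_1\big(U(\tau)^+-U(t)^+\big)+C_b,\label{p2}\\
c_b\,r(\tau)^{5/4}\le r(t)\le C_b\,r(\tau)^{3/4}.\label{p3}
\end{gather}
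\end{lemma}

\begin{proof}
For small $\alpha$,
\[
U'=-s'-\alpha r'/r+\alpha D_{22}(\cdot,0)\le-\tfrac12s'+\alpha C_0g .
\]
Hence $\tilde U(\tau)=U(\tau)-\alpha C_0\int_0^\tau g$ satisfies $s'\le-2\tilde U'$ and
$0\le U-\tilde U\le1$. In particular $\tilde U$ is decreasing. Using $\tilde U$ as the
variable of integration, we obtain \eqref{p1} and
\[
\int_\tau^ts'e^{-bU^-/2}\le2e\int_{\tilde U(t)}^{\tilde U(\tau)}e^{-by^-/2}dy
\le2e\Big(U(\tau)^+-U(t)^++1+\frac2b\Big).
\]
This proves \eqref{p2}. By \eqref{p2} and \eqref{ubounds},
$|\log(r(t)/r(\tau))|\le C_1\alpha\log(1/r(\tau))+C_b$, which gives \eqref{p3}.
\end{proof}

\subsubsection{The estimate of the flow}
For $a\ne0$ put $\psi_i(t)=\int_0^tD_{ii}(\tau,r_{X(\tau,a)})\,d\tau$. By \eqref{D2}, the
functions $\psi_1+\psi_2$, $\psi_1-\psi_2$ and $\psi_1$ are nondecreasing.

\begin{lemma}\label{flow}
The inequalities \eqref{H1}--\eqref{H3} are strict on $[0,t_1]$. Moreover,
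\begin{equation}\label{pointwise}
c_b\,r_x^{1/4}\le\rho(t,x)\le\tfrac32\bar\rho,\qquad|\sigma(t,x)|\le o(1)|x|^{-1/4},
\end{equation}
and for $a\in\cS_n$,
\begin{equation}\label{size}
|z+h^+|\le C_b,\qquad|\sigma(t,X)|+|\Sigma(t,X)|\le C\alpha\Lambda e^{bh+z}.
\end{equation}
Finally, $c\alpha\Lambda\le\|\sigma(t)\|_{L^\infty}\le C_b\alpha\Lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1. The deformation gradient.}
Let $a\ne0$. By \eqref{ubounds} and \eqref{p1}, the right-hand side of \eqref{v2} has time
integral at most $C_bM\alpha+\int g=o(1)$ along the trajectory. Since $D_{11}\ge D_{22}$,
Gronwall's inequality and Duhamel's formula give
\begin{equation}\label{F}
\begin{gathered}
|F(t,\tau)|\le2e^{\psi_1(t)-\psi_1(\tau)},\qquad
\big|F(t,0)-\diag(e^{\psi_1},e^{\psi_2})\big|\le o(1)e^{\psi_1},\\
J=(1+o(1))e^{\psi_1+\psi_2}.
\end{gathered}
\end{equation}
Thus $\rho\le\frac32\bar\rho$. By \eqref{p2} and \eqref{ubounds},
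$J\le C_br_a^{-2C_1\alpha}$. By \eqref{p3}, $r_a\ge c_br_X^{4/3}$. These two bounds give
the lower bound for $\rho$ in \eqref{pointwise}.

From now on $a\in\cS_n$. By \eqref{p3}, $r_X\le C_b|a_2|^{3/4}<|a_2|^{1/2}$, so the
trajectory stays in the unit disc. The last assertion of Lemma \ref{velocity} gives
\begin{equation}\label{X}
X_i=(1+o(1))\,e^{\psi_i}a_i,\qquad i=1,2 .
\end{equation}
Insert \eqref{F} in \eqref{G}, and use $t=o(1)$, $\psi_1\ge|\psi_2|$ and $\eta\le1$. We get
\[
G=e^{2\psi_1}\big(e_1\otimes e_1+O(b)+o(1)\big).
\]
Together with \eqref{X}, this makes the second inequality in \eqref{H1} strict.

\emph{Step 2. The angle.}
At $t=0$ we have $0\le z+h\le\log2$. By \eqref{X},
\begin{equation}\label{z}
z(t)=z(0)+\psi_1-\psi_2+o(1).
\end{equation}
As long as $h\ge-5$, we have $U\ge-7$ by \eqref{H1}. Then \eqref{D1} and \eqref{p1} give
\begin{equation}\label{early}
\int_0^t|D(\tau,|X|)-D(\tau,0)|\,d\tau\le Cb .
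\end{equation}
Hence $\psi_1-\psi_2=s-s_0+O(b)$, and
\begin{equation}\label{zh}
-\tfrac12\le z+h\le1\qquad\text{while }h\ge-5 .
\end{equation}
Let $t_*\ge0$ be the first time at which $h\le-5$, if there is one. Then
$\frac92\le z(t_*)\le s_0+6$. We have $U(t_*)\le0$ by \eqref{H1}. By \eqref{p2}, the
function $\psi_1-\psi_2$ therefore increases by at most $C_b$ after time $t_*$. So
\eqref{z} gives $4\le z\le C_b$ for $t\ge t_*$. This makes \eqref{H2} strict and proves the
first bound in \eqref{size}.

\emph{Step 3. The radius.}
We have $|X|=|X_2|(1+e^{2z})^{1/2}$. By \eqref{X} and the bound $z\le C_b$,
\[
U-h=\alpha\int_0^t\big(D_{22}(\tau,0)-D_{22}(\tau,|X|)\big)d\tau+O(C_b\alpha).
\]
Up to time $t_*$ the integral is controlled by \eqref{early}. The rest of it is at most
$C(s(t)-s(t_*))\le C|h|$. Hence $|U-h|\le C_b\alpha(1+|h|)$, and \eqref{H1} is strict.

\emph{Step 4. The stress.}
By \eqref{z},
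\begin{equation}\label{amp}
c\,\alpha\Lambda e^{bh+z}\le\Theta(a)\,e^{\psi_1-\psi_2}\le C\alpha\Lambda e^{bh+z}.
\end{equation}
The computation of $G$ in Step 1 shows that both $\sigma(t,X)$ and $\Sigma(t,X)$ have the
form
\[
\theta_n(a)\,e^{\psi_1-\psi_2}\big(e_1\otimes e_1+O(b)+o(1)\big).
\]
Since $\theta_n\le C\Theta$, this gives the second bound in \eqref{size}, and then
$\|\sigma\|_{L^\infty}\le C_b\alpha\Lambda$. For the lower bound, take a label with $h=0$
at which $\varphi$ attains its maximum, and use \eqref{zh}.

Finally, $\Lambda e^{bh}=\beta|a_2|^{-b\alpha}\le\beta|X|^{-2b\alpha}$. Thus
$|\sigma|\le C_b\alpha\beta|x|^{-1/4}$. The fields $\sigma$ and $\eta$ are supported in the
unit disc, and $\eta=o(1)$. Hence \eqref{H3} is strict.
\end{proof}

\subsubsection{The H\"older estimates of the pressure and the stress}

\begin{lemma}\label{holder}
On $[0,t_1]$,
\[
|\Sigma(t,x)|\le C_bm_1(t,r_x),\qquad[\Sigma]_r\le C_bm_1(t,r),\qquad
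[p]_r\le C_bMm_2(t,r).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Two trajectories.}
Fix $t$, $r$ and $x,y\in\Omega_r$. Let $x(\tau)$ and $y(\tau)$ be the trajectories that
reach $x$ and $y$ at time $t$. Let $r(\tau)$ be the radial path defined by
$r'=\Gamma(\tau,r)\,r$ and $r(t)=r$. By \eqref{lip} and comparison backward in time,
\[
x(\tau),y(\tau)\in\Omega_{r(\tau)},\qquad|x(\tau)-y(\tau)|\le\frac r{r(\tau)}|x-y| .
\]
Hence \eqref{v1} gives
\begin{equation}\label{two}
\int_0^t|\nabla v(\tau,x(\tau))-\nabla v(\tau,y(\tau))|\,d\tau\le E\,\Big(\frac{|x-y|}r\Big)^\delta,
\end{equation}
where
\[
E=\int_0^t\big(C_bMm_1(\tau,r(\tau))+g(\tau)r(\tau)^{\delta/2}\big)
\Big(\frac r{r(\tau)}\Big)^{2\delta}d\tau .
\]
If both trajectories stay in the unit disc, Lemma \ref{quot} gives \eqref{two} for
$v_i/x_i$ in place of $\nabla v$, with $2E$ in place of $E$.

We claim that
\begin{equation}\label{E}
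E\le C_bM\alpha\,e^{-bu(t,r)^+/2}+o(1)\,r^{\delta/2}.
\end{equation}
By \eqref{p2} and the choice of $\delta$,
\[
\Big(\frac r{r(\tau)}\Big)^{2\delta}\le C_b\exp\Big(\frac b4\big(U(\tau)^+-U(t)^+\big)\Big).
\]
By \eqref{ubounds} and \eqref{p1}, the part of $E$ that contains $m_1$ is at most
\[
C_bM\alpha\,e^{-bU(t)^+/4}\int_0^ts'e^{-b|U|/4}\le C_bM\alpha\,e^{-bU(t)^+/2}.
\]
Since $U(\tau)\le U(0)+1$, the part that contains $g$ is at most
$o(1)\,r^{\delta/2}e^{U(0)^+}$. This proves \eqref{E} if $U(0)\le0$. If $U(0)>0$, we use
$r(0)=e^{-(s_0+U(0))/\alpha}$ and \eqref{p3}. For small $\alpha$ they give
\[
r^{\delta/2}e^{U(0)}\le C_b\exp\Big(U(0)-\frac{3\delta}{8\alpha}\big(s_0+U(0)\big)\Big)
\le C_b\alpha e^{-U(0)}\le C_b\alpha e^{-bU(t)^+/2}.
\]
So \eqref{E} holds in both cases. In particular $E=o(1)$.

\emph{Step 2. The pressure.}
By \eqref{two}, $|\log\rho(t,x)-\log\rho(t,y)|\le2E(|x-y|/r)^\delta$. The function
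$\rho P'(\rho)$ is bounded for $\rho\le2\bar\rho$. Therefore $[p]_r\le CE\le C_bMm_2$.

\emph{Step 3. The stress.}
Let $x=X(t,a)$ with $a\in\cS_n$. Put $\varrho=\frac14e^{-|z|}|x|$, so that
$\min\{|x_1|,|x_2|\}\ge2\varrho$. We first show that, if $|x-y|\le\varrho$, then
\begin{equation}\label{local}
|\Sigma(t,x)-\Sigma(t,y)|\le C\alpha\Lambda e^{bh+z}\varkappa,\qquad
\varkappa=\Big(\frac{|x-y|}\varrho\Big)^\delta .
\end{equation}
The points $x$ and $y$ lie in the same open quadrant. Since $|y|\le2e^{-1/(2\alpha)}$, the
lower bound in \eqref{p3} shows that the trajectory of $y$ also stays in the unit disc. Let
$a'$ be its label. We apply Step 1 with $r=|x|/2\ge\varrho$. Since
$\log|a_i|=\log|x_i|-\int_0^t(v_i/x_i)(\tau,x(\tau))\,d\tau$, we get
\[
|\log(a_i/a_i')|\le C\varkappa\le C .
\]
As functions of $(\log|a_1|,\log|a_2|)$, both $\log\Theta$ and the bounded function
$\theta_n/\Theta$ have Lipschitz constant at most $C$. Hence
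$|\theta_n(a)-\theta_n(a')|\le C\Theta(a)\varkappa$. By \eqref{two}, \eqref{F} and
Duhamel's formula,
\[
|F(t,\tau;a)-F(t,\tau;a')|\le C\varkappa\,e^{\psi_1(t)-\psi_1(\tau)},\qquad
\Big|\frac{J(t,a)}{J(t,a')}-1\Big|\le C\varkappa .
\]
Insert these bounds in \eqref{lag} and in $\eta(t,X)=\eta_0/J$. The differences of $\sigma$
and of $\eta$ between $x$ and $y$ are then at most $C\Theta(a)e^{\psi_1-\psi_2}\varkappa$.
Since $\eta\le1$, the estimate \eqref{local} follows from \eqref{amp}.

Now let $x,y\in\Omega_r$ be arbitrary. We may assume that $|\Sigma(t,x)|\ge|\Sigma(t,y)|$
and $\Sigma(t,x)\ne0$, so that $x\in X(t,\cS_n)$. By \eqref{size}, the estimate
\eqref{local} then holds also for $|x-y|>\varrho$. By \eqref{size} and \eqref{H1},
\[
e^{bh+z+\delta|z|}\le C_be^{bh-(1-\delta)h^+}\le C_be^{-b|h|}\le C_be^{-b|U|/2}.
\]
Therefore $|\Sigma(t,x)|\le C_bm_1(t,|x|)$ and
\[
|\Sigma(t,x)-\Sigma(t,y)|\le C_b\,m_1(t,|x|)\,|x|^{-\delta}|x-y|^\delta .
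\]
Since $b\alpha<\delta$, the function $r^{-\delta}m_1(t,r)$ is decreasing in $r$. This gives
$[\Sigma]_r\le C_bm_1(t,r)$.
\end{proof}

\subsubsection{Bootstrap argument}

\begin{proof}[Proof of Proposition \ref{main}]
We choose $M$ larger than twice the constant $C_b$ in Lemma \ref{holder}. That lemma then
improves \eqref{H4} by a factor $\frac12$.

At $t=0$ we have $G=e_1\otimes e_1+O(b)$, $0\le z+h\le\log2$, $|U-h|\le C_b\alpha$ and
$p=0$. So \eqref{H1}--\eqref{H3} are strict, and \eqref{size} holds. Step 3 of the proof of
Lemma \ref{holder}, with $X=a$ and $F=\I$, uses nothing else. It shows that \eqref{H4}
holds at $t=0$ with the factor $\frac12$.

Let $T_n$ be the supremum of the times $t_1$ such that the solution is smooth on $[0,t_1]$
and satisfies \eqref{H1}--\eqref{H4} and $s\le n$ there. By Lemma \ref{strain},
$T_n\le C/\beta$. By \eqref{D2} and \eqref{v2},
\begin{equation}\label{bkm}
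\int_0^t\|\nabla v\|_{L^\infty}\,d\tau\le Cs(t)+1 .
\end{equation}
Lemma \ref{prop} shows that the solution stays smooth slightly beyond $T_n$.

We check that the hypotheses depend continuously on time. The conditions \eqref{H1} and
\eqref{H2} concern continuous functions on compact sets of pairs $(t,a)$, and the norms in
\eqref{H3} are continuous. The best constants in \eqref{H4} are continuous as well. Indeed,
$\Sigma$ and $p$ are continuous in time with values in $C^\delta$, and $\Sigma$ vanishes
near the origin. Moreover, locally in time, $r^\delta/m_i$ is bounded and $\log m_i$ is
Lipschitz in $t$, uniformly in $r$.

It follows that \eqref{H1}--\eqref{H4} hold on $[0,T_n]$. By Lemmas \ref{flow} and
\ref{holder} they are strict there, so they persist beyond $T_n$. By the definition of
$T_n$, this forces $s(T_n)=n$.
\end{proof}

\subsection{Passage to the limit and the singularity}
We now write the index $n$ on the solutions. By \eqref{D0}, the derivative of $e^{-bs_n}$
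lies between $-C\beta$ and $-c\beta$. Hence
\[
c\beta(T_n-t)\le e^{-bs_n(t)}-e^{-bn}\le C\beta(T_n-t).
\]
At $t=0$ this gives $c/\beta\le T_n\le C/\beta$. We pass to a subsequence along which
$T_n\to T>0$. For large $\beta$ we have $T_n\le\epsilon_0$. For each $T'<T$ and all large
$n$,
\begin{equation}\label{rate}
\frac c{T-t}\le\Lambda_n(t)\le\frac C{T-t},\qquad0\le t\le T'.
\end{equation}
In particular $s_n$ is bounded on $[0,T']$, uniformly in $n$.

By \eqref{bkm} and Lemmas \ref{prop} and \ref{norms}, the norms in \eqref{strong} and
$\|1/\rho_n\|_{L^\infty}$ are bounded on $[0,T']$, uniformly in $n$. By the equations,
$\partial_t(V_n,v_n)$ is bounded in $L^\infty(0,T';L^2)$. Since $q>2$, a diagonal
subsequence of $(V_n,v_n)$ converges locally uniformly on $[0,T)\times\Omega$, and its
derivatives converge weakly. Each nonlinear term of \eqref{sys} contains at most one
differentiated factor. So the limit is a strong solution on $[0,T)$ with the data
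\eqref{data}. It is unique by Lemma \ref{uniq}. The required properties of $\theta$ follow
from Lemma \ref{norms} when $\alpha$ is small.

It remains to prove (i)--(iii). Letting $x\to0$ in \eqref{v2}, we get
$|\nabla v_n(t,0)-D_n(t,0)|\le g_n(t)$. By \eqref{D0},
\[
\dv v_n(t,0)\ge c_2s_n'(t)-2g_n(t),
\]
where $c_2>0$ does not depend on $b$. The origin is a fixed point of the flow, and so
\[
\rho_n(t,0)\le2\bar\rho\,e^{-c_2(s_n(t)-s_0)},\qquad0\le t\le T_n .
\]
In particular $\rho_n(T_n,0)\to0$. By \eqref{rate}, the limit satisfies
\[
\rho(t,0)\le2\bar\rho\,\big(C\beta(T-t)\big)^{c_2/b}.
\]
If $b$ was chosen with $c_2/b\ge N$, this is the first bound in (i).

The other bounds in (i), and the pointwise bound in (ii), follow from \eqref{pointwise}.
The fields $\sigma_n$ are supported in the unit disc, so $\sigma_n(t)\to\sigma(t)$
uniformly. Lemma \ref{flow} and \eqref{rate} therefore give
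\[
\frac{c\alpha}{T-t}\le\|\sigma(t)\|_{L^\infty}\le\frac{C_b\alpha}{T-t}.
\]
This proves (ii), and shows that $T$ is the maximal existence time. Finally, (iii) follows
from \eqref{lag}, from $0\le\eta_n\le2\|\eta_0\|_{L^\infty}$ and from Lemma \ref{hoff}. The
proof of Theorem \ref{thm1} is complete.\qed

\section{The proof of Theorem \ref{thm2}}
The condition $3\lambda+2\mu\ge0$ implies $\lambda+\mu>0$, so Theorem \ref{thm1} applies on
$\T^2$ with the same coefficients. Regard its solution as a function on $\T^3$ that does
not depend on $x_3$, and set
\[
v_3=0,\qquad\sigma_{13}=\sigma_{23}=0,\qquad\sigma_{33}=K\eta .
\]
The third row and the third column of $\nabla v$ vanish. Hence the equations for
$\sigma_{13}$, $\sigma_{23}$ and $v_3$ hold trivially. The equation for $\sigma_{33}$ is
\[
\partial_t\sigma_{33}+\dv(\sigma_{33}v)=\omega(K\eta-\sigma_{33}),
\]
and it follows from the equation for $\eta$. We thus obtain a solution of \eqref{sys} on
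$\T^3$ with the required data. It belongs to the class \eqref{class}, and the stated bounds
follow from (i)--(iii).

Let a second solution in the class \eqref{class} be given, possibly depending on $x_3$. The
proof of Lemma \ref{uniq} uses the dimension only through \eqref{mult}, with $f=\nabla V$
and $f=\dot v$. These two functions do not depend on $x_3$. Applying \eqref{mult} on each
plane $x_3=\mathrm{const}$, squaring and integrating in $x_3$, we get
\[
\|fv^*\|_{L^2(\T^3)}\le C\|f\|_{L^q(\T^2)}\|v^*\|_{H^1(\T^3)}.
\]
So that proof applies, and the two solutions coincide before time $T$. Since
$\|\sigma(t)\|_{L^\infty}\to\infty$ as $t\to T$, there is no continuation in the class
\eqref{class}.\qed

\end{document}
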